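\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbU}{\mathbb U}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\begin{document}

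\title{Shelah groups and ladder system uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, 20K20; Secondary 03E35, 03E50, 20K35}
\keywords{Whitehead problem, Shelah groups, ladder systems, uniformization, strong $Q$-sequences}

\begin{abstract}
We prove in $\mathbf{ZFC}$ that every ladder system on $\omega_1$ has
$\aleph_0$-uniformization if and only if every Shelah group of cardinality
$\aleph_1$ is Whitehead, if and only if the $\aleph_1$-coseparable groups of that
cardinality are exactly the Shelah groups. The same holds relative to any
stationary set. This answers a question of Po\'or and Shelah, who treated strongly
$\aleph_1$-free groups, and settles the remaining case of problem B3 of Eklof and
Mekler. Two consistency results mark the limits of the theorem: uniformization does
not make every Whitehead group a Shelah group, and the analogue of the theorem for
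cardinality $\aleph_2$ can fail.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Our general reference for almost free groups is \cite{EM02}.

Shelah \cite{Sh74} derived from $\mathbf{MA}+\neg\mathbf{CH}$ that the groups of
cardinality $\aleph_1$ now called Shelah groups (Definition \ref{d:groups}) are
Whitehead, and even $\aleph_1$-coseparable. By \cite{Sh79} this axiom allows no
other Whitehead groups of that cardinality. It also gives uniformization for all
ladder systems on $\omega_1$ \cite{DS78}, and some uniformization is unavoidable: a
non-free Whitehead group of cardinality $\aleph_1$ exists exactly when some ladder
system on a stationary set has $2$-uniformization \cite{Sh80}.

One would like to know how much of Shelah's theorem follows from uniformization
alone. Eklof, Mekler and Shelah \cite{EMS92} showed that all ladder systems have
$\aleph_0$-uniformization if all strongly $\aleph_1$-free groups of cardinality
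$\aleph_1$ are Whitehead. Po\'or and Shelah \cite{PS} proved the converse, relative
to any stationary set. The strongly $\aleph_1$-free groups cannot be the whole
answer, since in \cite{EMS92} uniformization is used to build one particular
Whitehead group outside this class. What remained is the following case of problem
\textbf{B3} of \cite{EM02}, posed again as \cite[Problem 1.5]{PS}.

\begin{problem}
Suppose that all ladder systems on $\omega_1$ have $\aleph_0$-uniformization. Must
every Shelah group of cardinality $\aleph_1$ be Whitehead?
\end{problem}

Our main result, Theorem \ref{t:main}, answers this affirmatively. It gives
$\Ext(G,K)=0$ for all countable $K$, a conclusion which holds for no group outside
the class of Shelah groups. In \S\ref{s:groups} we reduce the theorem to a
combinatorial statement, and in \S\ref{s:comb} we show that this statement is
equivalent to $\aleph_0$-uniformization, for each ladder system separately. The
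argument does not use the corresponding implication of \cite{PS}, so it also gives
a short proof of that implication.

We then consider two natural strengthenings, and show that neither is provable. In
\S\ref{s:nonshelah} we find a model in which all ladder systems on $\omega_1$ have
$\aleph_0$-uniformization and some Whitehead group of cardinality $\aleph_1$ is not
a Shelah group. We also identify exactly what must be added to uniformization to
make the two classes coincide. In \S\ref{s:aleph2} we show that a strongly
$\aleph_1$-free group of cardinality $\aleph_2$ may fail to be Whitehead even if
every family of $\aleph_2$ countable sets which could have
$\aleph_0$-uniformization does have it.

Several ideas are borrowed. From \cite{PS} we take the translation of splittings
into finite constraints of countably many types, the ladders on which the pure
closure of a tuple grows, and the plan of uniformizing $\omega$ times, guided by a
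rank which increases on passing from an ordinal to its ladder. A construction in
$\omega$ rounds occurs already in \cite{EMS92}, and the device of following the
least guess not yet refuted is used, for another purpose, in \cite{EMS94}. The
method of \cite{PS} excludes ladders on ordinals of the form $\alpha+\omega$, and
Shelah groups require them. The new ingredient which handles them is a fixed point
lemma (Lemma \ref{l:fix}); it replaces the analysis of histories in \cite{PS}.

\bigskip
\centerline{$*\qquad*\qquad*$}

\begin{notation}
Groups are abelian, $\bbZ_\omega$ is the free group of rank $\aleph_0$, and
$\bbQ K$ is the divisible hull of a torsion-free group $K$. We write $\Omega$ for
the set of nonzero countable limit ordinals and $I_{\delta,h}$ for the interval
$[\delta,\delta+h)$. ``Almost all'' means all but finitely many. Stronger forcing
conditions are smaller.
\end{notation}

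\begin{definition}\label{d:groups}
Let $G$ be a group.
\begin{enumerate}[label=\arabic*)]
\item $G$ is \emph{Whitehead} if $\Ext(G,\bbZ)=0$, and
\emph{$\aleph_1$-coseparable} if $\Ext(G,\bbZ_\omega)=0$.
\item $G$ is \emph{$\aleph_1$-free} if its countable subgroups are free. It is
\emph{strongly $\aleph_1$-free} if in addition each countable subgroup lies in a
countable $H'$ with $G/H'$ $\aleph_1$-free.
\item $G$ is a \emph{Shelah group} if it is $\aleph_1$-free and each countable
$H\le G$ lies in a countable $H'\le G$ such that $F/H$ is free for all countable
$F\le G$ with $F\cap H'=H$.
\item For $|G|=\aleph_1$ and $S\subseteq\Omega$, we write $\Gamma(G)\le S$ if
$\{\delta: G/G_\delta\text{ is not }\aleph_1\text{-free}\}\setminus S$ is
non-stationary for some (equivalently, every) continuous increasing chain
$\langle G_\delta:\delta<\omega_1\rangle$ of countable subgroups with union $G$.
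\end{enumerate}
\end{definition}

Strongly $\aleph_1$-free groups are Shelah groups, since $F/H$ embeds in $G/H'$. We
use the following classical facts. The condition $\Ext(G,K)=0$ passes to subgroups
of $G$ and to quotients of $K$. Whitehead groups are $\aleph_1$-free. A countable
torsion-free group is free if its subgroups of finite rank are finitely generated.
For torsion-free $K$, we have $\Ext(G,K)=0$ if and only if every homomorphism
$G\to\bbQ K/K$ lifts to $\bbQ K$.

\begin{definition}\label{d:systems}
A \emph{system} is a family $\bar\eta=\langle\eta_i:i\in I\rangle$ of injective
$\omega$-sequences.
\begin{enumerate}[label=\arabic*)]
\item $\bar\eta$ has \emph{$\kappa$-uniformization} if for every coloring
$\bar c=\langle c_i:i\in I\rangle$, $c_i:\omega\to\kappa$, there is a function $f$
such that, for each $i$, $f(\eta_i(n))=c_i(n)$ for almost all $n$.
\item $\bar\eta$ is an \emph{$S$-ladder system} if $I=S$ is a set of ordinals and
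each $\eta_\delta$ is increasing and cofinal in $\delta$.
\item $\bar\eta$ is a \emph{strong $Q$-sequence} if $I=\omega_1$, all the ranges
lie in one countable set, and $\bar\eta$ has $2$-uniformization.
\item $\bar\eta$ is \emph{sparse} if the ranges are pairwise almost disjoint and
each countable set has infinite intersection with only countably many of them.
\item Given $\bar\eta$, $\bar c$ and a finite partial function $m$ from $I$ to
$\omega$, put
\[\tau(m)=\{(\eta_i(n),c_i(n)): i\in\dom m,\ n\ge m(i)\}.\]
Let $\bbU(\bar\eta,\bar c)$ be the set of those $m$ for which $\tau(m)$ is a
function, ordered by reverse inclusion.
\end{enumerate}
\end{definition}

When applying $\aleph_0$-uniformization we may take the colors at each point
$\alpha$ from a nonempty countable set which depends on $\alpha$.

\section{Abelian groups}\label{s:groups}

\begin{definition}
For $S\subseteq\Omega$ consider the following statements.
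\begin{enumerate}
\item[$(A)_S$] Every $S$-ladder system has $\aleph_0$-uniformization.
\item[$(B)^+_S$] Every Shelah group $G$ of cardinality $\aleph_1$ with
$\Gamma(G)\le S$ is Whitehead.
\item[$(C)^+_S$] A group $G$ of cardinality $\aleph_1$ with $\Gamma(G)\le S$ is a
Shelah group if and only if $\Ext(G,K)=0$ for every countable group $K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:main}
For every stationary $S\subseteq\Omega$,
\[(A)_S\iff(B)^+_S\iff(C)^+_S.\]
\end{theorem}

Taking $S=\Omega$ answers the Problem.

\begin{corollary}\label{c:main}
The following are equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item Every ladder system on $\omega_1$ has $\aleph_0$-uniformization.
\item Every Shelah group of cardinality $\aleph_1$ is Whitehead.
\item The $\aleph_1$-coseparable groups of cardinality $\aleph_1$ are exactly the
Shelah groups of that cardinality.
\end{enumerate}
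\end{corollary}

We first describe the combinatorial problem to which the theorem will be reduced.

\begin{definition}\label{d:problem}
An \emph{extension problem} is a nonempty set $\cF$ of finite partial functions
from $\omega_1$ to $\omega$ such that:
\begin{enumerate}[label=$(\alph*)$]
\item $\cF$ is closed under restrictions;
\item if $p\in\cF$ and $\dom p\subseteq v\in[\omega_1]^{<\aleph_0}$, then $p$
extends to a member of $\cF$ with domain $v$;
\item as $u=\{\alpha_0<\dots<\alpha_{n-1}\}$ varies, there are only countably many
sets
\[\tp(u)=\{\langle p(\alpha_0),\dots,p(\alpha_{n-1})\rangle: p\in\cF,\ \dom p=u\}.\]
\end{enumerate}
A \emph{partial solution} is a function whose finite restrictions all belong to
$\cF$. A \emph{solution} is a partial solution with domain $\omega_1$.
\end{definition}

\begin{definition}\label{d:carried}
Let $\cF$ be an extension problem.
\begin{enumerate}[label=\arabic*)]
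\item Let $\beta<\delta\in\Omega$ and $h<\omega$. A finite $a\subseteq\beta$ is a
\emph{$(\delta,h)$-base over $\beta$} if for all $p\in\cF$ with
$a\subseteq\dom p\subseteq\beta$ and all $q:I_{\delta,h}\to\omega$,
\[(p\rest a)\cup q\in\cF\ \Longrightarrow\ p\cup q\in\cF.\]
Every finite set between $a$ and $\beta$ is then such a base too.
\item Let $S\subseteq\Omega$, let $\bar\eta$ be an $S$-ladder system, and read
$\ran\eta_\delta$ as $\emptyset$ for $\delta\notin S$. We say that $\cF$ is
\emph{carried by} $\bar\eta$ if for all $\delta\in\Omega$ and $h<\omega$:
\begin{enumerate}
\item[$(\alpha)$] there is a $(\delta,h)$-base over every $\beta<\delta$;
\item[$(\beta)$] for all sufficiently large
$\beta\in\delta\setminus\ran\eta_\delta$, some $(\delta,h)$-base over $\beta+1$
omits $\beta$.
\end{enumerate}
\end{enumerate}
\end{definition}

Theorem \ref{t:comb} below states that \emph{$\bar\eta$ has
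$\aleph_0$-uniformization if and only if every extension problem carried by
$\bar\eta$ has a solution}. We assume it for the rest of this section.

Given independent elements $x_\alpha$ of a torsion-free group $G$ and a set $u$ of
indices, let $G_u$ be the pure closure of $\{x_\alpha:\alpha\in u\}$ in $G$.

\begin{lemma}\label{l:basis}
A Shelah group $G$ of cardinality $\aleph_1$ has a maximal independent sequence
$\langle x_\alpha:\alpha<\omega_1\rangle$ such that
$G_{\beta\cup I_{\delta,h}}/G_\beta$ is finitely generated whenever
$\beta<\delta\in\Omega$ and $h<\omega$.
\end{lemma}

\begin{proof}
For each countable $H\le G$ fix $H'$ as in Definition \ref{d:groups}(3), and list
$G$ as $\{g_\lambda:\lambda\in\Omega\cup\{0\}\}$. We choose
$x_\alpha\notin G_\alpha$ recursively. By dovetailing, arrange that $g_\lambda$ and
each member of each $(G_{\lambda+n})'$ is considered at some step
$\alpha\in[\lambda,\lambda+\omega)$. The element considered is taken as $x_\alpha$
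if it lies outside $G_\alpha$; otherwise $x_\alpha$ is any element outside
$G_\alpha$. The resulting sequence is maximal independent, and
$(G_\beta)'\subseteq G_{\beta+\omega}$ for all $\beta$.

Let $\beta<\delta\in\Omega$ and $F=G_{\beta\cup I_{\delta,h}}$. Then
$F\cap G_\delta=G_\beta$ and $(G_\beta)'\subseteq G_\delta$. So
$F\cap(G_\beta)'=G_\beta$, and $F/G_\beta$ is free of rank $h$.
\end{proof}

\begin{proposition}\label{p:translate}
Let $G$ and $\langle x_\alpha:\alpha<\omega_1\rangle$ be as in Lemma \ref{l:basis},
and let $E=\{\delta\in\Omega:G/G_\delta\text{ is not }\aleph_1\text{-free}\}$.
There is an $E$-ladder system $\bar\eta$ such that, if $\bar\eta$ has
$\aleph_0$-uniformization, then $\Ext(G,K)=0$ for every countable $K$.
\end{proposition}

\begin{proof}
Fix $\delta\in\Omega$ and $h<\omega$. For $v\subseteq\delta$ let
$L_v\le\bbQ^h$ be the projection of $G_{v\cup I_{\delta,h}}$ to the coordinates in
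$I_{\delta,h}$. Then $L_v\cong G_{v\cup I_{\delta,h}}/G_v$, and $L_v$ increases
with $v$. Put
\[J_{\delta,h}=\{\beta<\delta:L_\beta\ne L_{\beta+1}\}.\]
For $\beta<\delta$ the group $L_\beta$ is finitely generated, so
$J_{\delta,h}\cap\beta$ is finite. If $\delta\notin E$ then $L_\delta$ is finitely
generated as well, so $J_{\delta,h}$ is finite. For $\delta\in E$ choose
$\gamma_0<\gamma_1<\cdots$ cofinal in $\delta$. The set
$\bigcup_h(\{\gamma_h\}\cup(J_{\delta,h}\setminus\gamma_h))$ is cofinal in $\delta$
and has order type $\omega$; let $\eta_\delta$ enumerate it.

It is enough to treat $K=\bbZ_\omega$. Given $\chi:G\to\bbQ K/K$, choose
$z_\alpha\in\bbQ K$ in the coset $\chi(x_\alpha)$. For $p:u\to K$ let
$\varphi_p:G_u\to\bbQ K$ be the homomorphism with
$\varphi_p(x_\alpha)=z_\alpha+p(\alpha)$. Every lift of $\chi\rest G_u$ has this
form. Let $\cF$ be the set of finite $p$ such that $\varphi_p$ lifts
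$\chi\rest G_{\dom p}$, and identify the set $K$ with $\omega$.

We check Definition \ref{d:problem}. Clause $(a)$ is clear. If $u\subseteq v$ are
finite, then $G_v$ is finitely generated and $G_u$ is pure in it, so $G_u$ has a
free complement in $G_v$. This gives $(b)$. For $(c)$, fix a basis of $G_u$. The
set $\tp(u)$ is determined by the rational coordinates of the basis elements, their
images under $\chi$, and the $z_\alpha$ for $\alpha\in u$. There are countably many
possibilities for these data.

Suppose that $a\subseteq\beta<\delta$, $a$ is finite and $L_a=L_\beta$. For
$a\subseteq v\subseteq\beta$ we have $L_v=L_a$, that is,
\[G_{v\cup I_{\delta,h}}=G_v+G_{a\cup I_{\delta,h}}.\]
A homomorphism which lifts $\chi$ on both summands lifts it on their sum. Hence $a$
is a $(\delta,h)$-base over $\beta$. Such an $a$ exists because $L_\beta$ is
finitely generated. If $\beta\notin J_{\delta,h}$, the same $a$ is a base over
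$\beta+1$. So $\cF$ is carried by $\bar\eta$. Theorem \ref{t:comb} provides a
solution $f$, and $\varphi_f$ lifts $\chi$.
\end{proof}

The next lemma is folklore; compare \cite{EMS92}.

\begin{lemma}\label{l:ns}
If $E\subseteq\Omega$ and $E\setminus S$ is non-stationary, then $(A)_S$ implies
$(A)_E$.
\end{lemma}

\begin{proof}
Take a club $C$ with $0\in C$ and $C\cap E\subseteq S$. For $\gamma\in C$ let
$\gamma'$ be the next element of $C$. Let $\bar c$ color an $E$-ladder system
$\bar\eta$. If $\delta\in E$ is a limit point of $C$, then $\delta\in S$, and the
$\gamma\in C$ for which $[\gamma,\gamma')$ meets $\ran\eta_\delta$ form a ladder on
$\delta$. Color such a $\gamma$ by the finite function
$\{(\eta_\delta(n),c_\delta(n)):\eta_\delta(n)\in[\gamma,\gamma')\}$. By $(A)_S$
there are finite partial functions $d_\gamma$ on the intervals $[\gamma,\gamma')$
whose union uniformizes $c_\delta$ for all these $\delta$.

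Every other $\delta\in E$ lies in some $(\gamma,\gamma']$. For fixed $\gamma$ there
are countably many such $\delta$, so their ladders have pairwise disjoint tails
inside $[\gamma,\gamma')\setminus\dom d_\gamma$. On these tails we follow $\bar c$.
\end{proof}

It remains to see that $\aleph_1$-coseparable groups are Shelah groups. The method
is that of \cite{Sh80} and \cite[Appendix]{ES94}, and no novelty is claimed for the
next two statements.

\begin{lemma}\label{l:nonshelah}
Let $G$ be $\aleph_1$-free but not a Shelah group. There are a countable torsion
group $T=T'\oplus(\bbQ/\bbZ)^r$ and infinite subgroups $T_\alpha\le T$
$(\alpha<\omega_1)$ with the following property. If $K$ is free, $\Ext(G,K)=0$, and
$\chi_\alpha:T_\alpha\to\bbQ K/K$ are homomorphisms, then there are a single
homomorphism $\psi:T\to\bbQ K/K$ and tuples $\bar k_\alpha\in K^r$ such that
\[\psi=\chi_\alpha+\varepsilon_{\bar k_\alpha}\quad\text{on }T_\alpha.\]
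Here $\varepsilon_{\bar k}$ sends $(b,q_1+\bbZ,\dots,q_r+\bbZ)$ to
$\sum_\ell q_\ell k_\ell+K$.
\end{lemma}

\begin{proof}
Let the countable $B\le G$ witness the failure of Definition \ref{d:groups}(3).
Recursively, let $B_\alpha$ be the pure closure of $B+\sum_{\xi<\alpha}F_\xi$, and
choose a countable $F_\alpha$ with $F_\alpha\cap B_\alpha=B$ and $F_\alpha/B$ not
free. The group $F_\alpha/B$ is torsion-free, so we may take it of finite rank.
After thinning out, the rank is always $r$. For $G'=\sum_\alpha F_\alpha$ we have
$G'/B=\bigoplus_\alpha F_\alpha/B$.

Choose $y_{\alpha,1},\dots,y_{\alpha,r}\in F_\alpha$ independent over $B$. Put
$T'=\bbQ B/B$, and map $F_\alpha$ to $T$ by
\[b+\textstyle\sum_\ell q_\ell y_{\alpha,\ell}\longmapsto
(b+B,q_1+\bbZ,\dots,q_r+\bbZ)\qquad(b\in\bbQ B,\ q_\ell\in\bbQ).\]
The image $T_\alpha$ is infinite, since $F_\alpha/B$ is not finitely generated.
Through these maps the $\chi_\alpha$ induce one homomorphism $G'\to\bbQ K/K$, which
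vanishes on $B$ and on all $y_{\alpha,\ell}$. Let $\varphi:G'\to\bbQ K$ lift it,
and extend $\varphi$ linearly to $\bbQ G'$. Take
$\psi(b+B,\dots)=\varphi(b)+K$ and $k_{\alpha,\ell}=-\varphi(y_{\alpha,\ell})$.
\end{proof}

In the situation of the lemma, write $T_\alpha$ as the union of finite subgroups
$0=T_{\alpha,0}<T_{\alpha,1}<\cdots$ with
\begin{equation}\label{e:index}
[T_{\alpha,n+1}:T_{\alpha,n}]>2\,|T_{\alpha,n}|\,(2n+1)^{2r}.
\end{equation}
Call $\nu_\alpha(n)=\langle T_{\alpha,0},\dots,T_{\alpha,n+1}\rangle$ a
\emph{node}. There are only countably many nodes.

\begin{proposition}\label{p:cosep}
Every $\aleph_1$-coseparable group is a Shelah group.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{l:nonshelah} applies with $K=\bbZ_\omega$, for which
$\bbQ K/K=\bigoplus_{N<\omega}\bbQ/\bbZ$. Fix distinct
$\rho_\alpha\in{}^\omega2$. Code pairs consisting of a node and a finite binary
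sequence by natural numbers, giving each pair infinitely many codes. Choose
$N_\alpha(0)<N_\alpha(1)<\cdots$ so that $N_\alpha(n)$ codes
$(\nu_\alpha(n+1),\rho_\alpha\rest n)$. Let coordinate $N_\alpha(n)$ of
$\chi_\alpha$ be a character of $T_\alpha$ which vanishes on $T_{\alpha,n}$ but not
on $T_{\alpha,n+1}$, and let the other coordinates be zero. Take $\psi$ and
$\bar k_\alpha$ from the lemma.

Only finitely many coordinates of $\varepsilon_{\bar k_\alpha}$ are nonzero. So for
$n$ at least some $m_\alpha$, the last coordinate of $\psi$ which does not vanish
on $T_{\alpha,n+1}$ is $N_\alpha(n)$. Thus, for $n\ge m_\alpha$, we can read off
$\nu_\alpha(n+1)$ and $\rho_\alpha\rest n$ from $\psi$ and $\nu_\alpha(n)$. Hence
the node $\nu_\alpha(m_\alpha)$ determines $\rho_\alpha$. This is impossible, as
there are countably many nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Theorem \ref{t:comb}]
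Assume $(A)_S$, and let $G$ be a Shelah group of cardinality $\aleph_1$ with
$\Gamma(G)\le S$. For the set $E$ of Proposition \ref{p:translate}, Lemma
\ref{l:ns} gives $(A)_E$. So $\Ext(G,K)=0$ for all countable $K$. Together with
Proposition \ref{p:cosep} this proves $(C)^+_S$, which plainly implies $(B)^+_S$.

Finally, $(B)^+_S$ implies that every strongly $\aleph_1$-free group $G$ of
cardinality $\aleph_1$ with $\Gamma(G)\le S$ is Whitehead. This is known to imply
$(A)_S$: see \cite[Theorem 1.3]{PS}, where this direction rests on
\cite[XIII.2.9]{EM02}, or \cite[Theorem 2]{EMS92} for $S=\Omega$.
\end{proof}

\section{Extension problems: a combinatorial equivalence}\label{s:comb}

\begin{theorem}\label{t:comb}
For any $S\subseteq\Omega$ and any $S$-ladder system $\bar\eta$ the following are
equivalent.
\begin{enumerate}
\item[$(\mathbf D)$] $\bar\eta$ has $\aleph_0$-uniformization.
\item[$(\mathbf E)$] Every extension problem carried by $\bar\eta$ has a solution.
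\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $(\mathbf E)\Rightarrow(\mathbf D)$]
Let $\bar c$ be a coloring. Identify $\omega$ with $\omega\times\omega$ and write
$p(\alpha)=(p_0(\alpha),p_1(\alpha))$. Let $\cF$ consist of the finite $p$ for
which $p_0\cup\tau(p_1\rest S)$ is a function. To add a point $\alpha$ to the
domain of $p\in\cF$, let $p_0(\alpha)$ agree with that function and take
$p_1(\alpha)$ large. Distinct ladders are almost disjoint, so for a fixed domain
membership in $\cF$ is a finite conjunction of conditions of the forms
``$p_1(\delta)>n$ or $p_0(\alpha)=k$'' and ``$p_1(\delta)>n$ or
$p_1(\delta')>n'$''. Thus $\cF$ is an extension problem. The set
$\beta\cap\ran\eta_\delta$ is a $(\delta,h)$-base over $\beta$, so $\cF$ is carried
by $\bar\eta$. If $f$ is a solution, then $f_0$ uniformizes $\bar c$.
\end{proof}

For the rest of the section assume $(\mathbf D)$, and let $\cF$ be carried by
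$\bar\eta$. We shall assign to each ordinal a constraint on its value, called its
task. The task of $\eta_\delta(n)$ will be to keep available the lexicographically
least way of fulfilling the tasks of the first few ordinals
$\delta,\delta+1,\dots$. This description is circular, and Lemma \ref{l:fix} shows
that it can nevertheless be met.

Call a set of functions from a finite $v\subseteq\omega_1$ to $\omega$
\emph{definable} if, under the increasing enumeration of $v$, it corresponds to a
subset of $\omega^{|v|}$ which is first order definable in $(\omega,<)$ expanded by
all the relations $\tp(u)$. The language of this structure is countable.

\begin{definition}\label{d:task}
Let $\alpha<\omega_1$. Consider pairs $t=(w,D)$, where $w\subseteq\alpha$ is finite
and $D$ is a definable set of functions $w\cup\{\alpha\}\to\omega$.
\begin{enumerate}[label=\arabic*)]
\item A function \emph{obeys} $t$ if it extends a member of $D$.
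\item $t$ is a \emph{task at $\alpha$} if every $p\in\cF$ with
$w\subseteq\dom p\subseteq\alpha$ has an extension in $\cF$, with domain
$\dom p\cup\{\alpha\}$, which obeys $t$.
\item For tasks $t,t'$ at $\alpha$, we write $t'\le t$ if every function obeying
$t'$ obeys $t$.
\end{enumerate}
\end{definition}

There are countably many tasks at $\alpha$. The \emph{trivial} task, with
$w=\emptyset$ and no restriction on the value at $\alpha$, is the largest.

For $\delta\in\Omega$, a \emph{$\delta$-list} of length $h$ is a sequence
$s=\langle(w_j,D_j):j<h\rangle$ whose $j$-th term is a task at $\delta+j$. Put
$\supp s=\delta\cap\bigcup_jw_j$. For a partial solution $g$ with
$\supp s\subseteq\dom g\subseteq\delta$, let
\[Q_s(g)=\{q:I_{\delta,h}\to\omega\ :\ g\cup q
\text{ is a partial solution obeying all tasks in }s\}.\]
This set can only shrink when $g$ is extended. If it is nonempty, let $q_s(g)$ be
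its lexicographically least element.

\begin{claim}\label{c:Q}
Let $s$ be a $\delta$-list of length $h$.
\begin{enumerate}[label=\arabic*)]
\item If $a\supseteq\supp s$ is a $(\delta,h)$-base over $\beta$, and $g$ is a
partial solution with $a\subseteq\dom g\subseteq\beta$, then
$Q_s(g)=Q_s(g\rest a)$.
\item If $g$ is a partial solution with
$\supp s\subseteq\dom g\subseteq\beta<\delta$, and $\dom g$ is finite or equal to
$\beta$, then $q_s(g)$ exists and extends $q_{s\rest i}(g)$ for all $i\le h$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), apply the definition of a base to the finite restrictions of $g$.

For (2), suppose first that $g$ is finite. The empty function lies in
$Q_{s\rest0}(g)$. By Definition \ref{d:task}(2), for $i<h$ each member of
$Q_{s\rest i}(g)$ extends to a member of $Q_{s\rest(i+1)}(g)$. So restriction maps
the latter set onto the former, and therefore sends its least element to the least
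element. If $\dom g=\beta$, choose a finite $a\supseteq\supp s$ which is a
$(\delta,i)$-base over $\beta$ for all $i\le h$, and use (1) to replace $g$ by
$g\rest a$.
\end{proof}

\begin{claim}\label{c:Phi}
To each $\delta$-list $s$ and each $\beta<\delta$ one can assign a task
$\Phi_\delta(s,\beta)$ at $\beta$ so that, whenever $\supp s\subseteq\beta$:
\begin{enumerate}[label=\arabic*)]
\item $\Phi_\delta(s,\beta)\le\Phi_\delta(s',\beta)$ for every initial segment $s'$
of $s$;
\item if a partial solution $g$ with domain $\beta+1$ obeys
$\Phi_\delta(s,\beta)$, then $q_s(g\rest\beta)\in Q_s(g)$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $\beta<\delta$. For each $i<\omega$ choose a finite $a_i\subseteq\beta$ such
that $a_i$ is a $(\delta,i)$-base over $\beta$ and $a_i\cup\{\beta\}$ is one over
$\beta+1$. If $\supp s\not\subseteq\beta$, let $\Phi_\delta(s,\beta)$ be trivial.
Otherwise, with $h$ the length of $s$, let $\Phi_\delta(s,\beta)=(w_s,D_s)$, where
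\begin{gather*}
w_s=\supp s\cup a_0\cup\dots\cup a_h,\\
D_s=\{p\in\cF:\ \dom p=w_s\cup\{\beta\},\ \ p\cup q_s(p\rest w_s)\in\cF\}.
\end{gather*}
The set $D_s$ is definable, since its description uses only finitely many relations
$\tp(u)$, the definable sets occurring in $s$, and the lexicographic order of
$\omega^h$.

To see that this is a task, let $p\in\cF$ with $w_s\subseteq\dom p\subseteq\beta$.
As $w_s$ is a base, $p\cup q_s(p\rest w_s)\in\cF$. Extend this function to $\beta$
within $\cF$, and restrict the result to $\dom p\cup\{\beta\}$. We obtain an
extension of $p$ obeying $(w_s,D_s)$.

For (1), let $p\in D_s$. We have $w_{s'}\subseteq w_s$, and Claim \ref{c:Q} gives
\[q_{s'}(p\rest w_{s'})=q_{s'}(p\rest w_s)\subseteq q_s(p\rest w_s).\]
Since $\cF$ is closed under restrictions, $p$ obeys $(w_{s'},D_{s'})$. For (2), use
Claim \ref{c:Q}(1) over $\beta$ and over $\beta+1$:
\[q_s(g\rest\beta)=q_s(g\rest w_s)\in Q_s(g\rest(w_s\cup\{\beta\}))=Q_s(g).\qedhere\]
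\end{proof}

The following lemma is the only place where $(\mathbf D)$ is used.

\begin{lemma}\label{l:fix}
There are tasks $t_\alpha$ at $\alpha$ $(\alpha<\omega_1)$ such that for all
$\delta\in S$ and $h<\omega$,
\[t_\beta\le\Phi_\delta(\langle t_{\delta+j}:j<h\rangle,\beta)
\quad\text{for almost all }\beta\in\ran\eta_\delta.\]
\end{lemma}

\begin{proof}
By $(\mathbf D)$ there is $r:\omega_1\to\omega$ such that, for each $\delta\in S$,
$r(\eta_\delta(n))=n$ for almost all $n$. Let $h_k(\delta)$ be the largest
$h\le k$ such that $r(\delta+j)\le k$ for all $j<h$. For fixed $\delta$ these
numbers are nondecreasing in $k$ and tend to infinity.

By recursion on $k$ we define tasks $t^0_\alpha\ge t^1_\alpha\ge\cdots$ at every
$\alpha$. We shall put
\[t_\alpha=t_\alpha^{r(\alpha)}.\]
Let $t^0_\alpha$ be trivial. Suppose the $t^i_\alpha$ are defined for $i\le k$.
Then $t_\alpha$ is already known whenever $r(\alpha)\le k$, and hence so are the
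lists $s_{\delta,k}=\langle t_{\delta+j}:j<h_k(\delta)\rangle$. There are countably
many tasks at each ordinal. So $(\mathbf D)$ yields tasks $u_\alpha$ at $\alpha$
such that, for each $\delta\in S$, $u_\beta=\Phi_\delta(s_{\delta,k},\beta)$ for
almost all $\beta\in\ran\eta_\delta$. Let $t^{k+1}_\alpha=u_\alpha$ if
$u_\alpha\le t^k_\alpha$, and $t^{k+1}_\alpha=t^k_\alpha$ otherwise.

We show by induction on $k$ that for each $\delta\in S$,
\begin{equation}\label{e:stage}
t^{k+1}_\beta=\Phi_\delta(s_{\delta,k},\beta)
\quad\text{for almost all }\beta\in\ran\eta_\delta.
\end{equation}
For $k=0$ this holds because $t^0_\beta$ is the largest task. For $k>0$, the list
$s_{\delta,k-1}$ is an initial segment of $s_{\delta,k}$, and
$\supp s_{\delta,k}$ is bounded in $\delta$. By Claim \ref{c:Phi}(1) and the
induction hypothesis, for almost all $\beta\in\ran\eta_\delta$ we have
\[u_\beta=\Phi_\delta(s_{\delta,k},\beta)\le\Phi_\delta(s_{\delta,k-1},\beta)
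=t^k_\beta,\]
and then $t^{k+1}_\beta=u_\beta$.

Given $\delta$ and $h$, fix $k$ with $h_k(\delta)\ge h$. Almost all
$\beta\in\ran\eta_\delta$ have $r(\beta)\ge k+1$. By \eqref{e:stage} and Claim
\ref{c:Phi}(1), almost all of them therefore satisfy
\[t_\beta\le t^{k+1}_\beta=\Phi_\delta(s_{\delta,k},\beta)
\le\Phi_\delta(s_{\delta,k}\rest h,\beta).\qedhere\]
\end{proof}

\begin{proof}[Proof of $(\mathbf D)\Rightarrow(\mathbf E)$]
Take the tasks $t_\alpha$ of Lemma \ref{l:fix}. By recursion on $\delta\in\Omega$
we define a partial solution $f\rest\delta$ obeying $t_\alpha$ for all
$\alpha<\delta$. On $\omega$ we choose the values one at a time, by Definition
\ref{d:task}(2). At limit points of $\Omega$ we take unions. It remains to pass
from $\delta$ to $\delta+\omega$.

Fix $h$, and let $s=s_h=\langle t_{\delta+j}:j<h\rangle$. By Definition
\ref{d:carried}(2) and Lemma \ref{l:fix} there is $\beta_0<\delta$ with
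$\supp s\subseteq\beta_0$ such that each $\beta\in[\beta_0,\delta)$ satisfies at
least one of the following:
\begin{enumerate}[label=$(\roman*)$]
\item some $(\delta,h)$-base over $\beta+1$ omits $\beta$;
\item $t_\beta\le\Phi_\delta(s,\beta)$.
\end{enumerate}
Let $q^h=q_s(f\rest\beta_0)$, which exists by Claim \ref{c:Q}(2). We prove by
induction that $q^h\in Q_s(f\rest\beta)$ for all $\beta\in[\beta_0,\delta]$. Since
these sets decrease, this also means that $q^h=q_s(f\rest\beta)$.

At limit $\beta$ there is nothing to do, as being a partial solution depends only
on finite restrictions. Consider the step from $\beta$ to $\beta+1$. In case $(i)$,
add $\supp s$ to the base; then Claim \ref{c:Q}(1) shows that
$Q_s(f\rest(\beta+1))=Q_s(f\rest\beta)$. In case $(ii)$, the function
$f\rest(\beta+1)$ obeys $\Phi_\delta(s,\beta)$, so Claim \ref{c:Phi}(2) gives
$q^h=q_s(f\rest\beta)\in Q_s(f\rest(\beta+1))$.

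Thus $q^h\in Q_{s_h}(f\rest\delta)$, and $q^h=q_{s_h}(f\rest\beta)$ for all large
$\beta<\delta$. By Claim \ref{c:Q}(2), $q^h\subseteq q^{h+1}$ for all $h$. Hence
$f\rest(\delta+\omega)=(f\rest\delta)\cup\bigcup_hq^h$ is a partial solution which
obeys all the tasks $t_{\delta+j}$. This completes the recursion, and the proofs of
Theorems \ref{t:comb} and \ref{t:main}.
\end{proof}

\section{Whitehead groups which are not Shelah groups}\label{s:nonshelah}

One cannot replace ``$\aleph_1$-coseparable'' by ``Whitehead'' in Corollary
\ref{c:main}$(c)$.

\begin{theorem}\label{t:nonshelah}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item The Whitehead groups of cardinality $\aleph_1$ are exactly the Shelah groups
of that cardinality if and only if $(A)_\Omega$ holds and there is no strong
$Q$-sequence.
\item It is consistent, relative to $\mathbf{ZFC}$, that $(A)_\Omega$ holds and
some Whitehead group of cardinality $\aleph_1$ is not a Shelah group.
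\end{enumerate}
\end{theorem}

Part (1) follows from Corollary \ref{c:main} and the next proposition. The
proposition is known (see \cite[XII.3.11, XII.3.19]{EM90}); we include a proof for
completeness.

\begin{proposition}\label{p:Q}
There is a strong $Q$-sequence if and only if some Whitehead group of cardinality
$\aleph_1$ is not a Shelah group.
\end{proposition}

\begin{proof}
Let $\bar\eta$ be a strong $Q$-sequence with values in $\omega$. Let $G$ have
generators $x_k$, $z_{\alpha,n}$ and relators
$2z_{\alpha,n+1}-z_{\alpha,n}-x_{\eta_\alpha(n)}$. The quotient of $G$ by the
countable subgroup generated by the $x_k$ is a direct sum of $\aleph_1$ copies of
$\bbZ[1/2]$, so $G$ is not a Shelah group. To see that $G$ is Whitehead we must
solve in integers an arbitrary system
\[2z_{\alpha,n+1}-z_{\alpha,n}-x_{\eta_\alpha(n)}=d_{\alpha,n}\qquad
(d_{\alpha,n}\in\bbZ).\]
Recursively choose integers $a_{\alpha,n}$ and $c_\alpha(n)\in\{0,1\}$ with
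$2a_{\alpha,n+1}-a_{\alpha,n}-c_\alpha(n)=d_{\alpha,n}$. Let $f$ uniformize
$\bar c$. Put $x_k=f(k)$, put $z_{\alpha,n}=a_{\alpha,n}$ for large $n$, and solve
downwards for the remaining $z_{\alpha,n}$.

Conversely, apply Lemma \ref{l:nonshelah} with $K=\bbZ$. We show that the sequences
of nodes $\nu_\alpha$ form a strong $Q$-sequence. For a node
$\nu=\langle U_0,\dots,U_{n+1}\rangle$ let $Y_\nu$ be the set of characters
$\varepsilon_{\bar k}\rest U_{n+1}$ with all $|k_\ell|\le n$. For each character
$\sigma$ of $U_n$ and each $i<2$ choose an extension $\chi^\nu_{\sigma,i}$ of
$\sigma$ to $U_{n+1}$, so that the sets $\chi^\nu_{\sigma,i}+Y_\nu$ are pairwise
disjoint. This is possible by \eqref{e:index}: there are $2|U_n|$ choices to make,
each among $[U_{n+1}:U_n]$ candidates, and each excludes at most $|Y_\nu|^2$
characters from later use.

Given a $2$-coloring $\bar c$, define $\chi_\alpha$ recursively by
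$\chi_\alpha\rest T_{\alpha,n+1}=\chi^{\nu_\alpha(n)}_{\sigma,c_\alpha(n)}$, where
$\sigma=\chi_\alpha\rest T_{\alpha,n}$. Take $\psi$ and $\bar k_\alpha$ from the
lemma. Put $f(\nu)=1$ if $\psi\rest U_{n+1}\in\chi^\nu_{\sigma,1}+Y_\nu$ for some
$\sigma$, and $f(\nu)=0$ otherwise. Then $f(\nu_\alpha(n))=c_\alpha(n)$ whenever
$n\ge\max_\ell|k_{\alpha,\ell}|$.
\end{proof}

If the ranges of $\bar\eta$ are pairwise almost disjoint, then any index can be
added to the domain of a condition in $\bbU(\bar\eta,\bar c)$, so this forcing
uniformizes $\bar c$. Ladder systems are sparse, and the usual argument for them
gives the following.

\begin{lemma}\label{l:pc}
If $\bar\eta$ is sparse, then $\bbU(\bar\eta,\bar c)$ has precaliber $\aleph_1$:
every $\omega_1$-sequence of conditions has an uncountable subsequence in which all
finite unions are conditions.
\end{lemma}

\begin{proof}
We may assume that the conditions are $m\cup m_\xi$ $(\xi<\omega_1)$, where $m$ and
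the $m_\xi$ have pairwise disjoint domains. By sparseness we can pass to a
subsequence in which $\dom\tau(m_\xi)$ has finite intersection with the countable
set $X_\xi=\bigcup_{\zeta<\xi}\dom\tau(m_\zeta)$. By Fodor's lemma
$\tau(m_\xi)\rest X_\xi$ is constant on a stationary set. For $\zeta<\xi$ in this
set, $\dom\tau(m_\zeta)\subseteq X_\xi$ and
$\tau(m_\xi)\rest X_\xi\subseteq\tau(m_\zeta)$. So the two functions are
compatible.
\end{proof}

Shelah showed that strong $Q$-sequences are consistent by adding one generically
and then uniformizing its colorings (see \cite[XII.3]{EM90}). Stepr\=ans
\cite{St85} obtained one together with Martin's axiom for $\sigma$-centered posets.
We follow the same scheme, preserving a property which survives all posets of
precaliber $\aleph_1$.

\begin{proof}[Proof of Theorem \ref{t:nonshelah}(2)]
Over a model of $\mathbf{GCH}$, add Cohen reals $\rho_\alpha\in{}^\omega\omega$
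$(\alpha<\omega_1)$ by finite partial functions from $\omega_1$ to
${}^{<\omega}\omega$. Let $\nu_\alpha(n)=\rho_\alpha\rest n$. We shall make
$\bar\nu$ a strong $Q$-sequence.

A \emph{block sequence} is a sequence $\langle\bar\alpha^\xi:\xi\in X\rangle$, with
$X\subseteq\omega_1$ uncountable, of injective $k$-tuples of countable ordinals
with pairwise disjoint ranges, for some fixed $k\ge1$. For $d\ge1$, a
\emph{$d$-fan of level $n$} is a finite $Z\subseteq X$ with $|Z|\ge2^{d(n+1)}$ such
that, for each $\ell<k$, the reals $\rho_{\alpha^\xi_\ell}$ $(\xi\in Z)$ agree
below $n$ and take pairwise distinct values at $n$. Consider the statement
\[(*)\qquad\text{every block sequence has a $d$-fan for every $d$.}\]
Call a poset \emph{good} if for every block sequence, all conditions $p_\xi$
$(\xi\in X)$ and every $d$, there is a $d$-fan $Z$ such that $\{p_\xi:\xi\in Z\}$
has a lower bound. Good posets are ccc.

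\smallskip\noindent
\emph{Step 1: the Cohen extension satisfies $(*)$, and every good poset forces
$(*)$.} Given a condition and a name for a block sequence, we can recursively
choose $\aleph_1$ extensions $p_\xi$ deciding terms $\bar\alpha^\xi$ of the
sequence, with distinct indices $\xi$, so that the decided tuples form a block
sequence. For a good poset, a lower bound on a $d$-fan forces what we want.

For the Cohen forcing, extend $p_\xi$ so that its domain contains the entries of
$\bar\alpha^\xi$ and all its values have one length. After thinning out, this
length is a fixed $n$, the domains form a $\Delta$-system, the conditions agree on
the root, the tuples avoid the root, and $p_\xi(\alpha^\xi_\ell)$ does not depend
on $\xi$. Any $2^{d(n+1)}$ of these conditions have a common extension making their
indices a $d$-fan of level $n$.

\smallskip\noindent
\emph{Step 2: under $(*)$, posets of precaliber $\aleph_1$ are good, and so is
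$\bbU(\bar\nu,\bar c)$ for every $2$-coloring $\bar c$.} For the first assertion,
apply $(*)$ inside an uncountable centered subfamily.

For the second, extend and thin out the given conditions to have the form
$m\cup m_\xi$, where $m$ and the $m_\xi$ have pairwise disjoint domains and
$\dom m_\xi$ is listed by a $k'$-tuple $\bar\beta^\xi$ beginning with
$\bar\alpha^\xi$. We may assume that $m_\xi(\beta^\xi_\ell)$ does not depend on
$\xi$. We may also assume that, for some $n_0$, the sequences
$\rho_{\beta^\xi_\ell}\rest n_0$ do not depend on $\xi$ and are distinct for
distinct $\ell$.

Take a $(d+k')$-fan for the $\bar\beta^\xi$. Its level $n$ is at least $n_0$. There
are $2^{k'(n+1)}$ possibilities for
$\langle c_{\beta^\xi_\ell}\rest(n+1):\ell<k'\rangle$, so this sequence is constant
on a subset $Z$ of size at least $2^{d(n+1)}$. Then $Z$ is a $d$-fan for the
$\bar\alpha^\xi$. For distinct $\xi,\zeta\in Z$ the functions $\tau(m_\xi)$ and
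$\tau(m_\zeta)$ have the same restriction to sequences of length at most $n$, and
their domains share no longer sequence. So $m\cup\bigcup_{\xi\in Z}m_\xi$ is a
condition.

\smallskip\noindent
\emph{Step 3: finite support iterations of good posets are good.} We use induction
on the length. Let $(p_\xi,\dot q_\xi)\in\bbP*\dot{\mathbb R}$. As $\bbP$ is ccc,
some generic filter contains uncountably many $p_\xi$. In that extension, goodness
of $\mathbb R$ gives a $d$-fan among these $\xi$ on which the $q_\xi$ have a lower
bound. Some condition of the filter forces this and extends the finitely many
$p_\xi$ involved. At a limit length, thin out so that the supports form a
$\Delta$-system, and apply the induction hypothesis to a proper initial segment
containing the root.

\smallskip
Now iterate over the Cohen extension for $\omega_2$ steps with finite support. By
the usual bookkeeping, force with $\bbU(\bar\nu,\bar c)$ for every $2$-coloring
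$\bar c$, and with $\bbU(\bar\eta,\bar c)$ for every ladder system $\bar\eta$ on
$\omega_1$ and every $\aleph_0$-coloring $\bar c$. By Steps 1--3 and Lemma
\ref{l:pc}, every initial segment is good and forces $(*)$. So the iteration is
ccc, and every object of the relevant kinds in the final model is treated at some
stage. In that model $(A)_\Omega$ holds and $\bar\nu$ is a strong $Q$-sequence.
Proposition \ref{p:Q} finishes the proof.
\end{proof}

\section{Groups of cardinality \texorpdfstring{$\aleph_2$}{aleph 2}}\label{s:aleph2}

A system with $\aleph_0$-uniformization must be sparse. Indeed, constant colorings
show that its ranges are almost disjoint. If uncountably many of them met a
countable $X$ in an infinite set, we could color each point of such an $\eta_i$ by
the next point of $\eta_i$ in $X$. A uniformizing function would recover almost all
of $X\cap\ran\eta_i$ from one element of $X$, contradicting almost disjointness.
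So the following theorem assumes as much $\aleph_0$-uniformization for systems of
size $\aleph_2$ as is possible.

\begin{theorem}\label{t:aleph2}
It is consistent, relative to $\mathbf{ZFC}$, that every sparse system with at most
$\aleph_2$ members has $\aleph_0$-uniformization, while some strongly
$\aleph_1$-free group of cardinality $\aleph_2$ is not Whitehead.
\end{theorem}

Let $R=\omega_1\times\omega_2$, and suppose that distinct reals
$\rho_e\in{}^\omega2$ $(e\in R)$ are given. A four-element set
$\{\alpha,\alpha'\}\times\{\beta,\beta'\}\subseteq R$ is an \emph{odd rectangle}
if, for some $n$, its four reals agree below $n$ and exactly one of them has value
$1$ at $n$.

\begin{lemma}\label{l:rect}
If every function from $R$ to $\omega$ is constant on some odd rectangle, then some
strongly $\aleph_1$-free group of cardinality $\aleph_2$ is not Whitehead.
\end{lemma}

\begin{proof}
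Choose distinct primes $\pi_t$ for $t\in{}^{<\omega}2$. Let $\Lambda$ be free on
generators $y_e$, $a_{\alpha,t}$, $b_{\beta,t}$, where $e\in R$,
$\alpha<\omega_1$, $\beta<\omega_2$ and $t\in{}^{<\omega}2$. Let
$G\le\bbQ\Lambda$ be generated by $\Lambda$ and the elements
\[z_{e,t}=(y_e-a_{\alpha,t}-b_{\beta,t})/\pi_t
\qquad(e=(\alpha,\beta),\ t\subset\rho_e).\]
The $y$-coordinates show that $G/\Lambda$ is the direct sum of the cyclic groups
generated by the $z_{e,t}+\Lambda$, of orders $\pi_t$.

So there is $\chi:G\to\bbQ/\bbZ$ which vanishes on $\Lambda$ and has
$\chi(z_{e,t})=\rho_e(|t|)/\pi_t+\bbZ$. If $\varphi:G\to\bbQ$ lifted $\chi$, it
would be integral on $\Lambda$, and
\[\varphi(y_e)-\varphi(a_{\alpha,t})-\varphi(b_{\beta,t})\equiv\rho_e(|t|)
\pmod{\pi_t}.\]
Take an odd rectangle on which $\varphi(y_e)$ is constant, and let $t$ be the
longest common initial segment of its reals. The alternating sum of the four
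congruences reads $0\equiv\pm1$. Hence $G$ is not Whitehead.

For countable $X\subseteq\omega_1$ and $Y\subseteq\omega_2$, let $\pr$ be the
projection of $\bbQ\Lambda$ which kills $y_e$ $(e\in X\times Y)$, $a_{\alpha,t}$
$(\alpha\in X)$ and $b_{\beta,t}$ $(\beta\in Y)$, and fixes the other generators.
Every countable subgroup of $G$ lies in one of the countable groups
$G\cap\ker\pr$. So it suffices to show that $\pr[G]$ is $\aleph_1$-free; the case
$X=Y=\emptyset$ covers $G$ itself.

Let $W$ be the $\bbQ$-span of finitely many surviving generators. Choose $n$ so
that the $\rho_e\rest n$ with $y_e\in W$ are distinct, and $W$ contains no
$a_{\alpha,t}$ or $b_{\beta,t}$ with $|t|\ge n$. Write $g\in W\cap\pr[G]$ as
$\pr(\lambda+\sum k_{e,t}z_{e,t})$, with $\lambda\in\Lambda$,
$0\le k_{e,t}<\pi_t$ and $e\notin X\times Y$. Suppose $k_{e,t}\ne0$, where
$e=(\alpha,\beta)$. Then the $y_e$-coordinate of $g$ is not an integer, so
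$y_e\in W$. If $|t|\ge n$, it follows that $k_{e',t}=0$ for all $e'\ne e$. One of
$a_{\alpha,t}$, $b_{\beta,t}$ survives, and its coordinate in $g$ is then not an
integer, contradicting $g\in W$. So only $t$ with $|t|<n$ occur. Thus
$W\cap\pr[G]$ has bounded denominators and is finitely generated, as required.
\end{proof}

Assume $\mathbf{GCH}$. We define a finite support iteration
$\langle\bbP_\xi:\xi\le\omega_3\rangle$. Coordinate $0$ adds Cohen reals $\rho_e$
$(e\in R)$ by finite partial functions from $R$ to ${}^{<\omega}2$. Coordinate
$\xi\ge1$ is $\bbU_\xi=\bbU(\bar\eta^\xi,\bar c^\xi)$, where $\bar\eta^\xi$ names a
sparse system indexed by $\omega_2$ with values in $\omega_2$, and $\bar c^\xi$
names an $\aleph_0$-coloring. The iteration is ccc by Lemma \ref{l:pc}. A sparse
system of size at most $\aleph_2$ can be copied into $\omega_2$ and padded with
disjoint sequences, and it is sparse in every intermediate model containing it. So
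bookkeeping ensures that all such systems have $\aleph_0$-uniformization in the
final model. We must verify the hypothesis of Lemma \ref{l:rect} there.

We work with the dense set of conditions $p$ in which each $p(\xi)$ is an actual
finite function, and write $\supp p=\{\xi\ge1:p(\xi)\ne\emptyset\}$. A
\emph{model} will mean an $M\prec H(\theta)$, for a fixed large regular $\theta$,
which has size $\aleph_1$, is closed under $\omega$-sequences, and contains the
iteration. If $M$ is a model and $1\le\xi\in M\cap\omega_3$, then $\bbP_\xi$ forces
\begin{equation}\label{e:M}
\ran\eta^\xi_i\subseteq M\ \text{ for }i\in M,\qquad
M\cap\ran\eta^\xi_i\text{ is finite for }i\notin M.
\end{equation}
The first half follows from the ccc. For the second, take a countable ground model
set $Y$ which is forced to cover $\ran\eta^\xi_i$. Then $Y\cap M\in M$. Consider
the set of $j$ such that some condition forces $Y\cap M\cap\ran\eta^\xi_j$ to be
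infinite. It belongs to $M$, and it is countable by sparseness and the ccc. So it
is contained in $M$, and omits $i$.

Call $p$ \emph{$M$-decided} if, for each $\xi\in M\cap\supp p$, the condition
$p\rest\xi$ decides the finite function
$\tau\bigl(p(\xi)\rest(\omega_2\setminus M)\bigr)\rest M$, say to be $d_\xi$. Its
\emph{trace} is then
\[\tr_M(p)=\bigl(p(0)\rest M,\
\langle(p(\xi)\rest M,d_\xi):\xi\in M\cap\supp p\rangle\bigr)\in M.\]
Write $p\approx q$ if, for each $\xi\ge1$, every common extension of $p\rest\xi$
and $q\rest\xi$ forces $p(\xi)\cup q(\xi)\in\bbU_\xi$.

\begin{claim}\label{c:row}
Let $M$ be a model, $1\le\lambda\le\omega_3$, and $p_\alpha\in\bbP_\lambda$ for
$\alpha$ in an uncountable $X\subseteq\omega_1$. There are an uncountable
$X'\subseteq X$ and $M$-decided $q_\alpha\le p_\alpha$ in $\bbP_\lambda$
$(\alpha\in X')$ such that $q_\alpha\approx q_{\alpha'}$ for all
$\alpha,\alpha'\in X'$.
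\end{claim}

\begin{proof}
We use induction on $\lambda$, the case $\lambda=1$ being trivial. Let
$\lambda=\xi+1>1$. By the ccc, some $r\in\bbP_\xi$ forces that uncountably many
$p_\alpha\rest\xi$ lie in the generic filter. By Lemma \ref{l:pc} there is a name
$\dot Y$, forced by $r$ to be an uncountable set of such $\alpha$ for which the
$p_\alpha(\xi)$ are pairwise compatible. For uncountably many $\alpha$ there is
$r_\alpha\le r,\,p_\alpha\rest\xi$ forcing $\alpha\in\dot Y$. If $\xi\in M$, let
$r_\alpha$ also decide the finite function required at $\xi$. Apply the induction
hypothesis to the $r_\alpha$, and append $p_\alpha(\xi)$.

Let $\lambda$ be a limit. The induction hypothesis, applied to constant sequences,
lets us assume that each $p_\alpha$ is $M$-decided. Thin out so that the supports
form a $\Delta$-system with root below some $\lambda'$, $1\le\lambda'<\lambda$.
Apply the induction hypothesis to the $p_\alpha\rest\lambda'$, and keep the
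remaining coordinates unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aleph2}]
Let $p^*$ force $\dot g:R\to\omega$. We build a continuous increasing chain
$\langle M_\beta:\beta<\omega_2\rangle$ in which $M_0$ and all successor terms are
models. Then $M_\beta$ is also a model when $\beta$ has cofinality $\omega_1$.

At such a $\beta$, choose for each $\alpha<\omega_1$ a condition $p_\alpha\le p^*$
which decides $\dot g(\alpha,\beta)$ and has $(\alpha,\beta)\in\dom p_\alpha(0)$.
Apply Claim \ref{c:row} with $M_\beta$, and then the $\Delta$-system lemma at
coordinate $0$. We obtain $\alpha_0\ne\alpha_1$, $k<\omega$, $t\in{}^{<\omega}2$
and $M_\beta$-decided conditions $q^0_\beta\approx q^1_\beta$ below $p^*$ such
that:
\begin{itemize}
\item $q^j_\beta$ forces $\dot g(\alpha_j,\beta)=k$ for $j<2$;
\item $u_\beta=q^0_\beta(0)\cup q^1_\beta(0)$ is a function, with value $t$ at both
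$(\alpha_0,\beta)$ and $(\alpha_1,\beta)$.
\end{itemize}
Put both conditions into $M_{\beta+1}$.

The two traces at $\beta$ belong to an earlier term of the chain. By Fodor's lemma
there are therefore $\beta<\beta'$ of cofinality $\omega_1$ with the same
$\alpha_0,\alpha_1,k,t$, and with
$\tr_{M_\beta}(q^j_\beta)=\tr_{M_{\beta'}}(q^j_{\beta'})$ for $j<2$. Write
$M=M_{\beta'}$, and note that $q^0_\beta,q^1_\beta\in M$.

We construct a common extension $r$ of the four conditions. Since
$\dom u_\beta\subseteq M$ and $u_{\beta'}\rest M\subseteq u_\beta$, the union
$u_\beta\cup u_{\beta'}$ is a function. It has value $t$ at the four points of
$\{\alpha_0,\alpha_1\}\times\{\beta,\beta'\}$. Obtain $r(0)$ by appending $1$ to
one of these values and $0$ to the other three. For $\xi\ge1$ let
$r(\xi)=m\cup m'$, where
\[m=q^0_\beta(\xi)\cup q^1_\beta(\xi),\qquad
m'=q^0_{\beta'}(\xi)\cup q^1_{\beta'}(\xi).\]

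Suppose inductively that $r\rest\xi$ is a condition extending the four
restrictions. By the definition of $\approx$, it forces $m,m'\in\bbU_\xi$. If
$\xi\notin M$, then $m=\emptyset$ and we are done. If $\xi\in M$, then
$\dom m\subseteq M$, and equality of the traces gives $m'\rest M\subseteq m$. So
$m\cup m'$ is a function. Equality of the functions $d_\xi$ in the traces shows
that $r\rest\xi$ forces
$\tau(m'\rest(\omega_2\setminus M))\rest M\subseteq\tau(m)$, and hence
$\tau(m')\rest M\subseteq\tau(m)$. By \eqref{e:M} it also forces
$\dom\tau(m)\subseteq M$. So it forces $m\cup m'\in\bbU_\xi$.

Thus $r\le p^*$ is a condition, and it forces $\dot g$ to be constant on an odd
rectangle. Lemma \ref{l:rect} completes the proof.
\end{proof}

\end{document}
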